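# On the Drude Law of Holographic Superconductors with a Quartic Maxwell Term, Above and Below the Critical Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quartic Maxwell term of strength $\alpha$ gives the probe holographic superconductor a Drude peak, whose height has been fitted numerically by $\sigma_0=C\alpha(T/T_c)^{-4/3}$. This article derives the large-$\alpha$ conductivity on both sides of $T_c$. Above $T_c$, the constant $C$ is identified with an eigenvalue. The Drude form is proved to hold uniformly in frequency, with a maximal error of order exactly $\sqrt{\sigma_0}$ and an explicit $\omega^{-2/3}$ tail. Corresponding sharp bounds are obtained for Born–Infeld and positive polynomial electrodynamics. Below $T_c$, the whole Drude weight passes to the superfluid, and the dissipative dc conductivity drops to order $\sqrt\alpha$. At lower but nonzero temperatures, the electric field is expelled from a neighborhood of the horizon. The dissipative dc conductivity is then exponentially small in $\sqrt\alpha$, and the rescaled spectrum converges to an infinite comb of delta functions.

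## I. Introduction to the Drude Peak in Nonlinear Bulk Theory

The AdS/CFT correspondence turns linear response in a strongly coupled system into a wave problem outside a black hole. With a charged scalar in the bulk, it describes a two-dimensional superconductor [1]. The simplest probe model has normal-state conductivity $\sigma=1$ and therefore no Drude peak.

D. R. Musk [2], following P. Säterskog [3] and T. Wenger [4], examined a quartic Maxwell term as a remedy. The numerical results include a Drude peak of height

$$\sigma_0\approx C\alpha\,(T/T_c)^{-4/3},\tag{1}$$

an absolute Drude error that appears to be of order one, and sharp peaks at low temperature. That work leaves open the behavior of the relaxation time, a possible power law at intermediate frequencies, and the origin of the peaks.

Part of this picture is understood. X. Guo, P. Wang and H. Yang [5] expressed the normal dc conductivity of any probe nonlinear electrodynamics through horizon data; see also [6], and [7] for a quartic term of the opposite sign. C.-F. Chen and A. Lucas [8] derived the Drude form for Born–Infeld probes. R. A. Davison, B. Goutéraux and E. Mefford [9] treated slowly relaxing currents more generally, and corrections near the poles are studied in [10]. These are low-frequency expansions in the normal phase. Condensates with quartic or power-law Maxwell terms have been computed in [11].

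We are not aware of an earlier error bound valid at all frequencies, or of a determination of the large-coupling conductivity below $T_c$. Both are given here.

## II. Overview of the Approach

The static solutions are first controlled as $\alpha\to\infty$ at fixed $T/T_c$. The normal conductivity is then compared with the Drude form through an exact radial identity. Finally, the condensed problem is reduced to an equation of the same type. The outcome replaces Equation (1) by three laws.

| Temperature | Dissipative dc conductivity | Spectrum |
|---|---|---|
| $T\ge T_c$ | $C\alpha(T/T_c)^{-4/3}$ | Drude peak with an $\omega^{-2/3}$ tail |
| just below $T_c$ | of order $\sqrt\alpha$ | superfluid pole and continuum |
| low $T>0$ | $e^{-(S+o(1))\sqrt\alpha}$ | superfluid pole and discrete lines |

Throughout, $K$ denotes positive constants independent of the parameter sent to a limit. We write $a\asymp b$ for $a/K\le b\le Ka$, and $a\sim b$ for $a/b\to1$.

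## III. The Two-Dimensional System

### A. Bulk Lagrangian

With unit charge and AdS radius, the model of [2] is

$$\mathcal L=-\tfrac14F_{ab}F^{ab}+\alpha F^a{}_bF^b{}_cF^c{}_dF^d{}_a-|(\nabla-iA)\psi|^2+2|\psi|^2,\qquad\alpha>0,$$

on the fixed background

$$ds^2=z^{-2}\left(-f\,dt^2+dz^2/f+dx^2+dy^2\right),\qquad f=1-z^3/z_h^3 .$$

The temperature is $T=3/(4\pi z_h)$. We set $z_h=1$ unless it is displayed.

### B. Equations of motion

Put $\epsilon=1/(8\alpha)$, $A_t=\phi(z)$ and $\psi=z\chi(z)/\sqrt\epsilon$, and define

$$E=-\phi',\qquad Y=\epsilon+z^4E^2,\qquad D=YE,\qquad Z=Y/\epsilon .$$

The static equations are

$$-(f\chi')'+z\chi=\frac{\phi^2\chi}{f},\qquad D'=-\frac{2\chi^2\phi}{f}.\tag{2}$$

We impose horizon regularity and

$$\chi(0)=0,\qquad\phi(1)=0,\qquad D(0)=Q:=\epsilon\rho z_h^2>0,$$

where $\rho$ is the charge density. At fixed $\rho$ one has $Q\propto T^{-2}$. A *condensate* is a solution with $\chi>0$ on $(0,1]$. These equations also make sense at $\epsilon=0$.

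A perturbation $A_x=A(z)e^{-i\omega t}$, ingoing at the horizon, gives the conductivity through

$$(YfA')'+\left(\frac{\omega^2Y}{f}-2\chi^2\right)A=0,\qquad\sigma(\omega)=\frac{A'(0)}{i\omega A(0)}.\tag{3}$$

Eliminating $E$ gives $Y^2(Y-\epsilon)=z^4D^2$. Let $\zeta(s)\ge1$ solve $\zeta^2(\zeta-1)=s^4$. Then

$$Z=\zeta\!\left(\frac z\ell\sqrt{|D|/Q}\right),\qquad\ell=(8\alpha\rho^2)^{-1/4}=\epsilon^{3/4}Q^{-1/2}.\tag{4}$$

The logarithmic slope $s\zeta'/\zeta=4(\zeta-1)/(3\zeta-2)$ increases from $0$ to $4/3$.

## IV. Solutions of the Bulk Theory at Large Coupling

### A. The critical temperature

Let $\mathcal H$ consist of the functions with $\xi(0)=0$ and $\|\xi\|^2=\int_0^1(f\xi'^2+z\xi^2)\,dz<\infty$. It embeds compactly in $L^2$. Define

$$\mathfrak q_\phi[\xi]=\|\xi\|^2-\int_0^1\frac{\phi^2\xi^2}{f}dz,\qquad
\lambda=\min_{\xi\in\mathcal H\setminus\{0\}}\frac{\|\xi\|^2}{\int_0^1(z^{-1/3}-1)^2\xi^2\,dz/f}.\tag{5}$$

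The normal solution has $\chi=0$ and $D\equiv Q$. Its potential $\phi_N$ increases strictly and without bound in $Q$. Hence $\mathfrak q_{\phi_N}\ge0$ exactly when $Q$ is at most a threshold $Q_c(\epsilon)$. This defines $T_c$, and $Q=Q_c(\epsilon)(T/T_c)^{-2}$.

As $\epsilon\downarrow0$, the potential $\phi_N$ increases to $3Q^{1/3}(z^{-1/3}-1)$. Monotone convergence in the quadratic form gives

$$Q_c(\epsilon)\downarrow Q_c(0)=(\lambda/9)^{3/2}.\tag{6}$$

For the condensed solutions we prove the following.

**Result 1.** *For each $\epsilon\ge0$, a condensate exists exactly when $Q>Q_c(\epsilon)$, and it is unique. At fixed $T/T_c\in(0,1)$, it converges as $\epsilon\to0$ to the condensate $(\chi_0,D_0)$ of the $\epsilon=0$ system. Put $z_0=\sup\{z:D_0(z)>0\}$. Then:*

1. *$D_0(1)>0$ if $T/T_c$ is close enough to $1$.*
2. *$z_0<1$ if $T/T_c$ is small enough. The limiting electric field then vanishes identically on $[z_0,1]$.*

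### B. Existence and uniqueness

The product $G=D\phi$ satisfies

$$-G'=DE+2\chi^2\phi^2/f\ge0,\qquad G(1)=0.\tag{7}$$

If $G$ vanishes at an interior point, then $D$ and $\phi$ vanish from there to the horizon. Thus both are nonnegative and nonincreasing. For $\epsilon>0$ they are positive on $[0,1)$, by uniqueness for the initial value problem.

A condensate has $D<Q$ for $z>0$, so $\phi<\phi_N$ on $(0,1)$. Therefore $\mathfrak q_{\phi_N}[\chi]<\mathfrak q_\phi[\chi]=0$, which requires $Q>Q_c(\epsilon)$.

For existence with $\epsilon>0$, set

$$\Phi[\chi]=\min_{\phi(1)=0}\left\{\int_0^1\left(\frac\epsilon2\phi'^2+\frac14z^4\phi'^4+\frac{\chi^2\phi^2}{f}\right)dz-Q\phi(0)\right\}\le0 .$$

The minimizer is unique by strict convexity, depends continuously on $\chi$, and solves the Gauss law in (2). Since $\phi^2/f$ is bounded for each admissible $\phi$, the functional $\Phi$ is an infimum of weakly continuous functionals on $\mathcal H$.

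Consequently $\mathcal E[\chi]=\|\chi\|^2-\Phi[\chi]$ is coercive and weakly lower semicontinuous. It has a nonnegative minimizer, which solves the scalar equation and is regular at the horizon because its norm is finite. Moreover,

$$\mathcal E[s\xi]-\mathcal E[0]=s^2\mathfrak q_{\phi_N}[\xi]+o(s^2).$$

For $Q>Q_c(\epsilon)$ the minimizer is therefore nonzero, and hence positive. Existence at $\epsilon=0$ follows in Section IV C.

Uniqueness uses the classical argument of [12], recently applied to a holographic superfluid in [13]. Take two condensates with the same $\epsilon\ge0$ and $Q$, and let $\delta$ denote differences between them. Put

$$R=f(\chi_1\chi_2'-\chi_2\chi_1'),\qquad\Lambda=R\left(\frac{\chi_2}{\chi_1}-\frac{\chi_1}{\chi_2}\right)-\delta D\,\delta\phi .$$

Equation (2) gives

$$\Lambda'=\frac{R^2}{f}\left(\chi_1^{-2}+\chi_2^{-2}\right)+\delta D\,\delta E+\frac{(\chi_1^2+\chi_2^2)(\delta\phi)^2}{f}.$$

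Every term is nonnegative. Also $\Lambda$ vanishes at both ends, since near the boundary $\chi_i\asymp z$, $\delta D=O(z^{8/3})$ and $\delta\phi=O(z^{-1/3})$. Thus $\delta\phi=0$ and $\chi_1\propto\chi_2$. The Gauss law then gives $\chi_1=\chi_2$.

### C. The large-coupling limit

Consider condensates with $\epsilon_n\to0$ and $Q_n\to Q$, allowing $\epsilon_n=0$. The inequality $D\le Q_n$ implies

$$E\le Kz^{-4/3},\qquad\phi\le K(z^{-1/3}-1).$$

The normalized scalar $\hat\chi=\chi/\chi(1)$ obeys the Volterra equation

$$f\hat\chi'=\int_z^1(\phi^2/f-s)\hat\chi\,ds,$$

whose coefficient is bounded by $Ks^{-2/3}$. Along a subsequence, $\phi$ therefore converges locally uniformly on $(0,1]$ and $\hat\chi$ converges in $C^1[0,1]$.

The limiting $\hat\chi$ is positive on $(0,1]$ and satisfies $\mathfrak q_\phi[\hat\chi]=0$, so the limiting $\phi$ is not zero. The inequality

$$Q_n\ge2\chi(1)^2\int_0^1\hat\chi^2\phi\,dz/f$$

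now bounds $\chi(1)$. After a further extraction, $D$ converges uniformly on $[0,1]$. Then $E$ and $Y$ converge locally uniformly on $(0,1]$.

There are two possibilities. If $\chi(1)\to0$, the limit is a normal solution with a positive zero mode, so $Q=Q_c(0)$. Otherwise the limit is a condensate, so $Q>Q_c(0)$.

With uniqueness, this proves existence at $\epsilon=0$ and convergence of the whole family. It also shows that $D_0\to Q_c(0)$ uniformly as $Q\downarrow Q_c(0)$, which is statement 1.

### D. Field behavior near the horizon

Let $\epsilon=0$ and $Q\to\infty$. Positivity of $\chi$ implies $\mathfrak q_\phi\ge0$. Testing with $\sin4\pi z$ on $[0,1/4]$ gives $\phi(1/4)^2\le16\pi^2+1$. Since $E\ge D^{1/3}$,

$$\phi(1/4)\ge\tfrac14D(1/2)^{1/3}.$$

Thus $D(1/2)$ and $G(1/2)$ are bounded independently of $Q$.

Let $\chi_*$ be the horizon-regular solution of $(f\chi_*')'=z\chi_*$ with $\chi_*(1)=1$. It satisfies $1\le\chi_*\le K$, and

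$$f(\chi_*\chi'-\chi\chi_*')=\int_z^1\phi^2\chi\chi_*\,ds/f\ge0 .$$

Hence $\chi\le K\chi(1/2)$ on $[0,1/2]$, while $m:=\min_{[1/2,1]}\chi\ge\chi(1/2)/K$. The Gauss law and $\phi\le3Q^{1/3}z^{-1/3}$ give

$$Q-D(1/2)\le Km^2Q^{1/3},$$

so $m\to\infty$.

We now use the energy method for free boundaries [14]. On $[1/2,1]$, Equation (7) and the weighted arithmetic-geometric mean inequality give

$$-G'\ge D^{4/3}+2m^2\phi^2\ge(2m^2)^{2/5}G^{4/5}.\tag{8}$$

Integration yields $z_0\le\frac12+5G(1/2)^{1/5}(2m^2)^{-2/5}$, which is less than $1$ for large $Q$. This completes Result 1.

## V. Determination of the Conductivity Above $T_c$

In the normal phase, Equation (3) reads

$$(ZfA')'+\omega^2ZA/f=0,\qquad Z=\zeta(z/\ell).$$

We treat any smooth $\zeta$ such that

$$\zeta(0)=1,\qquad\beta:=s\zeta'/\zeta\ \text{ is nondecreasing},\qquad\zeta(s)\sim s^p\ \ (s\to\infty),\quad1<p\le2 .\tag{9}$$

The quartic model has $p=4/3$. Born–Infeld theory has $\zeta=\sqrt{1+s^4}$ and $p=2$.

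The class also contains polynomial theories, for which $Z=1+\sum_{k=1}^na_ke^{2k}$ with $a_k\ge0$, $a_n>0$, $e=z^2E$ and $eZ=\rho z^2$. Indeed, $M=d\log Z/d\log e$ increases from $0$ to $2n$, and $\beta=2M/(1+M)$. These theories have $p=4n/(2n+1)$.

Define $c=\int_0^\infty ds/\zeta$, $\nu=(p-1)/2$, and

$$\sigma_0=\zeta(z_h/\ell),\qquad\tau=\int_0^{z_h}\left(\frac{\sigma_0}{Z}-\frac{Z}{\sigma_0}\right)\frac{dz}{f},\qquad\sigma_D=\frac{\sigma_0}{1-i\omega\tau}.\tag{10}$$

**Result 2.** *Assume (9), and let $\ell/z_h$ be small. Constants depend only on $\zeta$.*

1. *$\sigma=\sigma_0(1+i\omega\tau+O(\omega^2))$ as $\omega\to0$, and $\tau\sim c\ell\sigma_0$ as $\ell/z_h\to0$.*
2. *For every real $\omega$,*
$$|\sigma-\sigma_D|\le K\left[1+\big(\ell\max\{|\omega|,1/z_h\}\big)^{p-2}\right].\tag{11}$$
3. *Whenever $\omega z_h\to\infty$ and $\omega\ell\to0$,*
$$\sigma-\sigma_D\sim\kappa\,(-i\omega\ell)^{p-2},\qquad\kappa=\frac{\pi}{2^pc^2\sin(\pi\nu)\,\Gamma(1+\nu)^2}.\tag{12}$$
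4. *The bound is sharp: $\sup_{\omega\in\mathbb R}|\sigma-\sigma_D|\asymp\sigma_0^{(2-p)/p}$.*

The first statement is of the kind known from [5, 8, 9]. It shows that (10) agrees with the fitting prescription of [2].

### A. An exact remainder

Take $\omega>0$, since $\sigma(-\omega)=\overline{\sigma(\omega)}$. With $r=\int_0^zds/f$ and $B=ZA_r/(i\omega)$,

$$A_r=i\omega B/Z,\qquad B_r=i\omega ZA,\qquad\sigma=B(0)/A(0).$$

The ingoing condition is $B/(ZA)\to1$. The flux $\operatorname{Re}(A\bar B)$ is constant and positive, and

$$\left(|B|^2+Z^2|A|^2\right)_r=2ZZ_r|A|^2\ge0.\tag{13}$$

Assumption (9) gives $0\le\beta\le p$, $Z\asymp(1+z/\ell)^p$ and $Z/\sigma_0\ge z^2$. Introduce

$$J(z)=\int_z^1\left(\frac1Z-\frac Z{\sigma_0^2}\right)\frac{ds}{f},\qquad N=A-\left(\frac1{\sigma_0}-i\omega J\right)B .$$

Since $1-z^4\le\frac43f$,

$$0\le J\le\frac43\int_z^1\frac{ds}{Z}\le K\frac{(1-z)(z+\ell)}{Z}.\tag{14}$$

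Dominated convergence gives $\tau/\sigma_0=J(0)\sim c\ell$. Direct differentiation gives

$$N_r=-\frac{i\omega Z}{\sigma_0}N-\omega^2JZ\left(A+\frac B{\sigma_0}\right),\qquad
\Delta:=\frac1\sigma-\frac1{\sigma_D}=\frac{N(0)}{B(0)},\tag{15}$$

with $N=0$ at the horizon. The first term in $N_r$ only rotates the phase of $N$.

### B. A bound on reflection

The local reflection coefficient $\gamma=(B-ZA)/(B+ZA)$ has $|\gamma|<1$, because the flux is positive. It vanishes at the horizon and obeys

$$\gamma_r=-2i\omega\gamma-w(1-\gamma^2),\qquad w=\frac\beta2\cdot\frac fz .$$

The factor $\beta/2\le1$ is nondecreasing, and $f/z$ decreases to zero. Hence $w(z)$ plus the total variation of $w$ on $[z,1]$ is at most $2/z$. Multiplying by $e^{2i\omega r}$ and integrating the term $we^{2i\omega r}$ by parts gives

$$|\gamma(z)|\le\frac1{\omega z}+\int_z^1|\gamma|^2\frac{ds}{s}.$$

It follows that

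$$|\gamma(z)|<\frac2{\omega z}.\tag{16}$$

Otherwise, take the largest $z$ at which equality holds. There $\omega z>2$, and the preceding estimate gives the contradiction $|\gamma|\le(\omega z)^{-1}+2(\omega z)^{-2}<2/(\omega z)$.

### C. The uniform estimate

Assume $\ell\le1/8$. Set $z_1=1$ for $\omega\le8$, and $z_1=4/\omega$ otherwise. Write $Z_1=Z(z_1)$ and normalize $|A(z_1)|=1/Z_1$. In both cases $|\gamma(z_1)|\le1/2$. With (13), this gives

$$\operatorname{Re}(A\bar B)\ge\frac1{3Z_1},\qquad|B|^2+Z^2|A|^2\le10\quad\text{on }[0,z_1].\tag{17}$$

First let $\omega\le1/\ell$. Integrating the equation for $A$ from $\min(z_1,1/2)$ toward the boundary yields

$$|A|\le K/Z_1+K\omega(z+\ell)/Z\quad\text{on }[0,z_1].\tag{18}$$

On this interval $(z+\ell)^2/Z\le Kz_1^2/Z_1$, because $p\le2$. Furthermore, $N(z_1)=0$ if $z_1=1$, and $|N(z_1)|\le K/Z_1$ otherwise. Equations (14), (15) and (18) therefore give

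$$|N(0)|\le|N(z_1)|+K\omega^2\int_0^{z_1}(z+\ell)\left(\frac1{Z_1}+\frac{\omega(z+\ell)}Z\right)dz\le\frac{K(\omega z_1)^2}{Z_1}.$$

The flux equals $|B(0)|^2/\sigma_0+\operatorname{Re}(N\bar B)(0)$. Its lower bound in (17) forces $|B(0)|\ge1/K$. Thus

$$|\Delta|\le\frac{K(\omega z_1)^2}{Z_1},\qquad\operatorname{Re}\frac1\sigma=\frac{\operatorname{Re}(A\bar B)}{|B(0)|^2}\ge\frac1{30Z_1}.\tag{19}$$

The first inequality completes statement 1. Together they give $|\Delta|\le K/|\sigma|$, and hence $|\sigma|\le K|\sigma_D|$. Since $|\sigma_D|\le K/(\omega\ell)$,

$$|\sigma-\sigma_D|=|\sigma\sigma_D\Delta|\le\frac{Kz_1^2}{\ell^2Z_1}\le K(z_1/\ell)^{2-p}.$$

For $\omega>1/\ell$ we have $Z_1\le\zeta(4)$. Equation (17) then gives $|\sigma|\le|B(0)|^2/\operatorname{Re}(A\bar B)\le30\zeta(4)$, and $\sigma_D$ is bounded too. This proves (11).

### D. The power law at intermediate frequencies

Hankel-function matching is familiar from zero-temperature probe branes [15]. The preceding bounds justify it in the joint limit $\omega\to\infty$, $\omega\ell\to0$.

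Put $\xi=\omega z$ and $Z_*=(\omega\ell)^{-p}\asymp Z_1$. Locally uniformly for $\xi>0$,

$$f\to1,\qquad Z/Z_*\to\xi^p,\qquad\omega Z_*J\to\frac{\xi^{1-p}}{p-1},\qquad Z_*/\sigma_0\to0.$$

Along a subsequence, $(Z_*A,B)$ converges to a nonzero solution of $a_\xi=i\xi^{-p}b$, $b_\xi=i\xi^pa$. The bound (16) excludes the second Hankel function. Up to a common factor,

$$a=\xi^{-\nu}H^{(1)}_\nu(\xi),\qquad b=i\xi^{1+\nu}H^{(1)}_{1+\nu}(\xi).$$

Equations (14), (15), (17) and (18) bound the $\xi$-derivatives of $B$ and $Z_*N$ uniformly on $[0,4]$. The limits therefore extend to $\xi=0$:

$$B(0)\to\frac{2^{1+\nu}\Gamma(1+\nu)}\pi,\qquad
Z_*N(0)\to\lim_{\xi\to0}\left(a+\frac{i\xi^{1-p}b}{p-1}\right)=\frac{ie^{-i\pi\nu}}{2^\nu\sin(\pi\nu)\Gamma(1+\nu)}.$$

Their ratio is independent of the subsequence, and gives $\Delta\sim c^2\kappa\,e^{i\pi(2-p)/2}(\omega\ell)^p$. As $p>1$, both $\sigma$ and $\sigma_D$ are asymptotic to $i/(c\omega\ell)$. Substitution into $\sigma-\sigma_D=-\sigma\sigma_D\Delta$ proves (12).

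In particular, for a sufficiently large fixed $\omega$ and all small $\ell$, the error is at least $\frac12\kappa(\omega\ell)^{p-2}$. Together with (11) and $\sigma_0\sim\ell^{-p}$, this proves statement 4.

### E. Drude parameters of the quartic model

Here $\sigma_0^2(\sigma_0-1)=Q^2/\epsilon^3$. For every $\alpha>0$ and $T\ge T_c$, Equation (6) therefore gives

$$0<\sigma_0-C(\alpha)\,\alpha\,(T/T_c)^{-4/3}<1,\qquad C(\alpha):=8Q_c(\epsilon)^{2/3}\ \downarrow\ \frac{8\lambda}9\quad(\alpha\to\infty).\tag{20}$$

This proves Equation (1), with $C=8\lambda/9$ determined by (5).

Substituting $\zeta=1+u$ in $c=\int s\,d\zeta/\zeta^2$ gives a beta integral, so that

$$c=\frac{\Gamma(1/4)^2}{2\sqrt\pi}\approx3.708,\qquad\kappa=\frac{\pi}{2^{1/3}c^2\,\Gamma(7/6)^2}\approx0.211.$$

To obtain the next term of $\tau$, write

$$\tau=c\ell\sigma_0-\int_1^\infty\frac{\sigma_0}{Z}dz+\int_0^1\left(\frac{z^3\sigma_0}Z-\frac Z{\sigma_0}\right)\frac{dz}f .$$

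The first integrand is at most $Kz^{-4/3}$, and the second has modulus at most $1$. Also $Z/\sigma_0\to z^{4/3}$ and $\ell\sigma_0=\sigma_0^{1/4}+o(1)$. Hence, as $\sigma_0\to\infty$,

$$\frac\tau{z_h}=c\,\sigma_0^{1/4}-3-\int_0^1\frac{z^{4/3}-z^{5/3}}{1-z^3}dz+o(1).\tag{21}$$

The constant term is about $-3.08$. It is comparable to the leading term even for fairly large $\sigma_0$, which accounts for the failure of a pure power-law fit in [2]. At fixed density, the leading scattering rate is proportional to $T^{4/3}$, so it is not linear in $T$.

Result 2 also gives

$$\sup_\omega|\sigma-\sigma_D|\asymp\sqrt{\sigma_0},\qquad\operatorname{Re}\sigma\sim\frac\kappa2(\omega\ell)^{-2/3}\quad(T\ll\omega\ll1/\ell).\tag{22}$$

For the second formula, note that $\operatorname{Re}\sigma_D=O(\ell^{-2/3}\omega^{-2})$ is negligible in that range. The relative Drude error thus vanishes uniformly when measured against the peak height, but the absolute error is unbounded.

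The exponent $-2/3$ is the one reported for holographic lattices by G. T. Horowitz, J. E. Santos and D. Tong [16] and disputed in [17]. Here it governs the real part, while $|\sigma|$ still falls as $1/\omega$.

## VI. Extending the Analysis Below $T_c$

Write $\sigma=in_s/\omega+\sigma_{\rm reg}(\omega)$, with $\sigma_{\rm reg}$ regular at $\omega=0$.

**Result 3.** *In the quartic model, fix $0<T/T_c<1$ and let $\alpha\to\infty$. Let $\chi_0$, $D_0$ and $z_0$ be as in Result 1.*

1. *$n_s\sim1/(c\ell)$. Equivalently, $n_s$ is asymptotic to the Drude weight $\sigma_0/\tau$ at $T_c$ and the same density.*
2. *$\sigma_{\rm reg}/\sqrt\alpha$ converges locally uniformly in the upper half-plane to a function $\Sigma$. The measures $\alpha^{-1/2}\operatorname{Re}\sigma_{\rm reg}\,d\omega$ converge, against continuous compactly supported test functions, to the boundary measure of $\operatorname{Re}\Sigma$.*
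3. *If $D_0(1)>0$, this measure has a positive continuous density, and $\sigma_{\rm reg}(0)/\sqrt\alpha$ has a positive finite limit.*
4. *If $z_0<1$, the measure is $\sum_{n\ge1}w_n[\delta(\omega-\omega_n)+\delta(\omega+\omega_n)]$, with all $w_n>0$ and $0<\omega_1<\omega_2<\cdots\to\infty$. Moreover,*
$$\lim_{\alpha\to\infty}\frac{\log\sigma_{\rm reg}(0)}{\sqrt\alpha}=-S,\qquad S=8\int_{z_0}^1\frac{\chi_0}{\sqrt f}\,dz>0.\tag{23}$$

### A. Removing the superfluid pole

Let $g$ be the horizon-regular solution of (3) at $\omega=0$. It can be taken positive and decreasing. Put $j=-Yfg'$ and normalize $j(0)=1$.

The standard substitution $A=g\tilde A$ gives $(Wf\tilde A')'+\omega^2W\tilde A/f=0$, where $W=Yg^2$. With $y=Wf\tilde A'/(i\omega\tilde A)$,

$$n_s=\frac1{\epsilon g(0)},\qquad\sigma_{\rm reg}(\omega)=\frac{y(0)}{\epsilon g(0)^2},\qquad\sigma_{\rm reg}(0)=\frac{W(1)}{\epsilon g(0)^2}.\tag{24}$$

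The last identity is the usual statement that $y$ does not depend on $z$ at zero frequency [18].

The function $P=j/g$, and the function $y$ at $\omega=i\eta$ with $\eta>0$, are nonnegative and satisfy

$$P'=\frac{P^2}{Yf}-2\chi^2,\quad P(1)=0;\qquad y'=\frac\eta f\left(\frac{y^2}W-W\right),\quad y(1)=W(1).\tag{25}$$

Both equations have the form $v'=k(v^2-v_*^2)$, with $k>0$ and $v(1)=v_*(1)$. We use two comparison facts.

- **(R1)** The value $v(z)$ lies between the infimum and supremum of $v_*$ on $[z,1]$. Otherwise $v$ would move monotonically away from that range and miss its horizon value.
- **(R2)** For two nonnegative solutions, $|v_1-v_2|$ is nondecreasing, because $(v_1-v_2)'=k(v_1+v_2)(v_1-v_2)$.

### B. The limiting conductivity

On compact subsets of $(0,z_0)$, Section IV gives $Y\to Y_0=z^{4/3}D_0^{2/3}>0$. By (R1) and (25), the functions $P$ are bounded and equicontinuous there.

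Any limit $P_0$ solves the limiting equation. It tends to zero as $z\uparrow z_0$, by (R1) and the vanishing of $Y_0f$ on $[z_0,1]$. Fact (R2) makes this limit unique. It is positive on $(0,z_0)$, since it would have negative derivative at a zero.

Fix $z_1\in(0,z_0)$. On $[0,z_1]$ we have $\chi\le Kz$ and, by (4), $Y\asymp(z+\ell)^{4/3}$. Also

$$g(z)=g(z_1)+\int_z^{z_1}\frac{j}{Yf}ds,\qquad j(z)=j(z_1)+\int_z^{z_1}2\chi^2g\,ds .$$

Temporarily normalize $g(z_1)=1$. Since $j$ decreases, $g(z)\le1+Kz^{-1/3}j(z)$. Gronwall's inequality and dominated convergence then show that $j$ converges uniformly on $[0,z_1]$ to a positive continuous function.

Restoring $j(0)=1$, we obtain convergence of $g$ on compact subsets of $(0,z_0)$, together with

$$g\asymp(z+\ell)^{-1/3},\qquad W\asymp(z+\ell)^{2/3}\qquad\text{on }[0,z_1].\tag{26}$$

Substituting $z=\ell s$ in the integral for $g(0)$ gives $\epsilon g(0)\sim\ell\int_0^\infty ds/\zeta=c\ell$. This proves statement 1 and shows that

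$$\epsilon g(0)^2\sim c^2\sqrt\epsilon/Q.\tag{27}$$

Next, $W$ converges uniformly on $[z_1,1]$ to a continuous function $W_0$:

- If $D_0(1)>0$, this follows from $-g'/g=P/(Yf)\le K$, and $W_0(1)>0$.
- If $D_0(1)=0$, it follows because $g$ is bounded there and $Y_0$ vanishes on $[z_0,1]$. On that set $W_0=0$.

At $\omega=i\eta$, fact (R1) bounds $y$. Equations (25) and (26) then give $|y'|\le Kz^{-2/3}$ near the boundary. Thus the functions $y$ are equicontinuous on compact subsets of $[0,z_0)$. Every limit solves (25) with $W_0$ and tends to $W_0(z_0)$ at $z_0$. By (R2) there is only one such limit, which we call $y_0$.

For $\operatorname{Im}\omega>0$, integration by parts gives

$$|\tilde A(0)|^2\operatorname{Re}y(0)=\operatorname{Im}\omega\int_0^\infty W\left(|\tilde A|^2+|\tilde A_r|^2/|\omega|^2\right)dr>0 .$$

Analytic functions with positive real part form a normal family. Convergence on the imaginary axis therefore implies locally uniform convergence, and the Herglotz representation gives convergence of the boundary measures. With (24) and (27), this proves statement 2, with

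$$\Sigma=\frac{\sqrt8\,Q}{c^2}\,y_0(0),\qquad Q=Q_c(0)(T/T_c)^{-2}.\tag{28}$$

If $D_0(1)>0$, the limiting wave equation has a regular horizon, and $1/W_0$ is integrable at the boundary. Its ingoing solution extends continuously to real $\omega$, and flux conservation makes $\operatorname{Re}y_0(0)$ positive. Equation (24) gives $\sigma_{\rm reg}(0)/\sqrt\alpha\to\sqrt8\,QW_0(1)/c^2$. This proves statement 3.

### C. The conductivity peaks

Suppose now that $z_0<1$. Monotonicity of $D$ and $g$, together with (4), gives

$$Y(s)\le KY(z),\qquad W(s)\le KW(z)\qquad(z_1\le z\le s\le1).\tag{29}$$

On $L^2((0,z_0),W_0\,dz/f)$, consider the positive injective operator

$$(\mathcal Gh)(z)=\int_0^z\frac{ds}{W_0f}\int_s^{z_0}\frac{W_0h}{f}\,ds' .$$

Its trace is $\int_0^{z_0}\frac{ds}{W_0f}\int_s^{z_0}\frac{W_0}f\,ds'$, which is finite by (26) and (29). It therefore has an orthonormal eigenbasis $h_n$, with eigenvalues $\omega_n^{-2}\to0$.

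Each $h_n$ vanishes at the boundary and is determined by $(W_0fh_n')(0)$. Thus the eigenvalues are simple, and

$$b_n:=\int_0^{z_0}\frac{W_0h_n}f\,dz=\omega_n^{-2}(W_0fh_n')(0)\ne0 .$$

At $\omega=i\eta$, the bounded function $\tilde A=\exp\left(-\eta\int_0^zy_0\,ds/(W_0f)\right)$ solves the limiting wave equation, with $W_0f\tilde A'\to0$ at $z_0$. Hence $\tilde A=1-\eta^2\mathcal G\tilde A$ and $y_0(0)=\eta\int_0^{z_0} W_0\tilde A\,dz/f$. Expanding in the eigenbasis and continuing analytically gives

$$y_0(0)=-i\omega\sum_{n\ge1}\frac{b_n^2\,\omega_n^2}{\omega_n^2-\omega^2}.\tag{30}$$

This is the claimed comb, with $w_n=\sqrt2\,\pi Q\,b_n^2\omega_n^2/c^2$.

### D. The residual dc conductivity

We first show that $Z\to1$ locally uniformly on $(z_0,1]$. Otherwise, along a sequence, $Z\ge1+\theta$ at points beyond $z_0+\delta$, for fixed $\theta,\delta>0$. Equation (4) and monotonicity of $D$ then bound $Z$ away from $1$ throughout $[z_0,z_0+\delta]$.

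On that interval $Y\le KE^2$, and so $DE\ge D^{4/3}/K$. As in (8), we obtain $-G'\ge G^{4/5}/K$. Since $G>0$ there, this bounds $G(z_0)$ away from zero, contradicting its convergence to zero.

By (24) and (27), and since $\epsilon\le Y(1)\le K$,

$$\sqrt\epsilon\,\log\sigma_{\rm reg}(0)=-2\int_{z_1}^1\frac{\sqrt\epsilon\,P}{Yf}\,dz+o(1).\tag{31}$$

Fact (R1) and (29) give $P^2\le KYf$ on $[z_1,1]$. The integrand is therefore at most $K/\sqrt{Zf}$. This is dominated by the integrable function $K/\sqrt f$, and it tends to zero for $z<z_0$.

On compact subsets of $(z_0,1)$, the function $\hat P=P/\sqrt\epsilon$ is bounded and satisfies

$$\sqrt\epsilon\,\hat P'=\frac{\hat P^2}{Zf}-2\chi^2 .$$

Fix $z_*\in(z_0,1)$ and use the variable $(z-z_*)/\sqrt\epsilon$. Every subsequential limit is a bounded nonnegative solution, on the whole real line, of

$$\dot v=v^2/f(z_*)-2\chi_0(z_*)^2 .$$

Solutions above the positive equilibrium blow up, and those below it become negative. The limit must therefore be that equilibrium, so $\hat P\to\chi_0\sqrt{2f}$.

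The integrand in (31) thus tends to $\chi_0\sqrt{2/f}$ on $(z_0,1)$. Dominated convergence and $\epsilon=1/(8\alpha)$ give (23), completing Result 3.

## VII. Conclusions

The fitted law of [2, 3] is the first of three large-coupling regimes. Above $T_c$ it holds with $C=8\lambda/9$, and the Drude form has a sharp error bound at all frequencies. The same estimate covers Born–Infeld probes, for which the absolute error remains bounded. Below $T_c$ the superfluid takes the entire Drude weight at leading order.

The low-temperature peaks have a cavity interpretation. The condensate screens the electric field completely at a finite radius $z_0$. Beyond that radius, it acts on photons as a barrier of height proportional to $\alpha$. The lines in (30) are the normal modes between this barrier and the boundary, and (23) measures tunneling through it. G. T. Horowitz and M. M. Roberts [19] found vector modes at low temperature in the Maxwell theory at the Breitenlohner–Freedman bound. Here infinitely many lines arise at fixed $T/T_c>0$ as the coupling grows.

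Some questions remain. Both condensed regimes have been shown to occur, but we have not proved that a single temperature separates them. In the borderline case $z_0=1$, $D_0(1)=0$, the argument gives statements 1 and 2 of Result 3 and $\sigma_{\rm reg}(0)=o(\sqrt\alpha)$. The crossover near $T_c$ and the individual line widths at finite $\alpha$ have not been determined. All results concern the probe limit, with the quartic Lagrangian taken as the definition of the model.

## References

1. S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, Phys. Rev. Lett. **101**, 031601 (2008).
2. D. R. Musk, arXiv:2108.02553.
3. P. Säterskog, *Holographic Methods for Condensed Matter Physics*, M.Sc. thesis, Chalmers (2013).
4. T. Wenger, *Holographic Superconductivity*, M.Sc. thesis, Chalmers (2012).
5. X. Guo, P. Wang and H. Yang, arXiv:1711.03298.
6. A. Karch and A. O'Bannon, arXiv:0705.3870; M. Baggioli and O. Pujolàs, arXiv:1604.08915.
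7. V. Neves da Silva and L. A. Barreiro, arXiv:2607.15236.
8. C.-F. Chen and A. Lucas, arXiv:1709.01520.
9. R. A. Davison, B. Goutéraux and E. Mefford, arXiv:2210.14802.
10. *Linear response beyond hydrodynamic poles*, arXiv:2512.19694.
11. Q. Pan, J. Jing and B. Wang, arXiv:1111.0714; J. Jing, Q. Pan and S. Chen, arXiv:1106.5181.
12. R. Benguria, H. Brezis and E. H. Lieb, Commun. Math. Phys. **79**, 167 (1981); H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
13. S. Yu, arXiv:2610.40371.
14. S. N. Antontsev, J. I. Díaz and S. Shmarev, *Energy Methods for Free Boundary Problems* (Birkhäuser, 2002).
15. S. A. Hartnoll, J. Polchinski, E. Silverstein and D. Tong, arXiv:0912.1061; C. Hoyos, A. O'Bannon and J. M. S. Wu, arXiv:1007.0590.
16. G. T. Horowitz, J. E. Santos and D. Tong, arXiv:1204.0519.
17. A. Donos and J. P. Gauntlett, arXiv:1409.6875.
18. N. Iqbal and H. Liu, Phys. Rev. D **79**, 025023 (2009).
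19. G. T. Horowitz and M. M. Roberts, arXiv:0810.1077.
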